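\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{\bf\large Deciding the Separability of a Class of $2\otimes2\otimes d$ Chessboard Density Matrices via Non-linear Entanglement Witnesses, and the Limits of Exact Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $2\otimes2\otimes d$ chessboard density matrices in which the levels of the qudit are split into two groups, of sizes $p$ and $q$, with arbitrary coherences between the groups. For $p=1$ and proportional diagonal blocks, two explicit non-linear entanglement witnesses decide full separability in every dimension $d$. They detect bound entangled $2\otimes2\otimes3$ states that become separable under every local compression to three qubits. On uniformly random PPT states of this type with identity diagonal blocks, their detection ratio is at least $1-4/(d-2)$, while that of three-qubit tests on coordinate planes is exponentially small. For arbitrary $p,q$ and proportional diagonal blocks we give a semidefinite test that is exact within a factor $\sqrt2$. Finally we determine when an exact semidefinite description exists. For all separable chessboard matrices it exists only if $d=2$. For those with equal diagonal blocks it exists if and only if $\min(p,q)=1$.

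{\bf PACS: 03.65.Ud}
\end{abstract}

\section{Introduction}

A state whose partial transposes are all positive (a PPT state) may still be entangled. Among the simplest multipartite examples of this bound entanglement are the three-qubit states of Ac\'in et al.\ \cite{acin}. Jafarizadeh et al.\ \cite{jaf} enlarged that family to $2\otimes2\otimes d$ chessboard density matrices and examined it with entanglement witnesses (EWs). They computed the range of three expectation values at a time over the separable states, called the feasible region (FR). Its tangent planes and their envelopes gave $236\,d(d-1)/2$ linear and non-linear EWs. These detected $28.62\%$ of their random samples for $d=2$ and about $85\%$ for $d=3$, and left the other samples undecided.

The case $d=2$, that of three-qubit X-states, has since been clarified. G\"uhne \cite{guhne} found a necessary condition for separability. Chen, Han and Kye \cite{chk} proved that it is also sufficient, expressed it through a dual norm on $\C^4$, and evaluated that norm in several cases. Ha, Han and Kye \cite{hhk} extended the characterization to X-states of $n$ qubits. Recently Qian and Zhang \cite{qz} reduced the separability of another multi-qubit family to a trigonometric moment problem. These results concern qubits. As in \cite{jaf}, one can apply them to a qudit by keeping two of its levels, but this discards the relations between coherences that involve different levels.

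Here we keep all the levels and work with the FR of all the coherences at once. We obtain three results.
\begin{enumerate}
\item For type $(1,d-1)$ and proportional diagonal blocks, separability is equivalent to explicit inequalities on a $4\times4$ Gram matrix, for every $d$ (Theorem \ref{main}). For $d\ge3$ this criterion cannot be recovered from any three-qubit criterion by local compression (Proposition \ref{example}).
\item For every type and proportional diagonal blocks, a small linear matrix inequality decides separability within a factor $\sqrt2$ (Theorem \ref{approx}).
\item If either hypothesis in the first result is dropped, there is no exact semidefinite description of any size. We classify the types completely (Theorem \ref{class}).
\end{enumerate}
The third result builds on the method of Scheiderer \cite{sch} and Fawzi \cite{fawzi}.

Section 2 defines the states and their FRs. Section 3 constructs the EWs, and Section 4 proves their optimality. Section 5 treats detection, and Section 6 compares the results with earlier work. Section 7 contains the classification. The longer proofs are in the appendices.

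\section{Preliminaries}

\subsection{A class of $2\otimes2\otimes d$ density matrices}

Write $\C^d=\C^p\oplus\C^q$ with $p,q\ge1$, and let $\Gamma=I_p\oplus(-I_q)$. A Hermitian operator $\rho$ on $\C^2\otimes\C^2\otimes\C^d$ is a \emph{chessboard matrix of type $(p,q)$} if it commutes with $\sigma_z\otimes\sigma_z\otimes I$ and $\sigma_z\otimes I\otimes\Gamma$. Equivalently,
\begin{equation}\label{rho}
\rho=\bigoplus_{i,j\in\{0,1\}}\begin{pmatrix}A_{ij}&C_{ij}\\ C_{ij}^\dagger&B_{ij}\end{pmatrix},
\end{equation}
where the summand $ij$ acts on $(|ij\rangle\otimes\C^p)\oplus(|\bar i\bar j\rangle\otimes\C^q)$ and $\bar i=1-i$. We do not normalize the trace. We call $C=(C_{ij})$ the \emph{coherences}.

The diagonal blocks are \emph{proportional} if $A_{ij}=a_{ij}A$ and $B_{ij}=b_{ij}B$, with $A,B\succeq0$ and numbers $a_{ij},b_{ij}\ge0$. The matrix is \emph{flat} if all $A_{ij}$ are equal and all $B_{ij}$ are equal. Type $(1,1)$ consists of the three-qubit X-states, whose diagonal blocks are always proportional. A local unitary exchanges the types $(p,q)$ and $(q,p)$.

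If all diagonal blocks are identity matrices, then $\rho$ is positive and PPT exactly when $\|C_{ij}\|\le1$ for all $i,j$. Indeed, a partial transposition only moves the blocks $C_{ij}$, possibly transposing them.

\subsection{Entanglement witnesses and product states}

Separable always means fully separable. A linear EW is a linear functional that is non-negative on separable states and negative on some state. A non-linear EW is defined in the same way without linearity.

Averaging an arbitrary state over the group generated by the two symmetries gives its \emph{chessboard part}. The symmetries are local, so the average preserves separability. Hence every EW for chessboard matrices applies to all $2\otimes2\otimes d$ states.

Consider a product vector $\alpha\otimes\beta\otimes(\xi',\eta')$. If $\alpha_0\alpha_1\beta_0\beta_1=0$, its chessboard part has $C=0$. Otherwise put $\lambda=\alpha_1/\alpha_0$, $\mu=\beta_1/\beta_0$, $\xi=\alpha_0\beta_0\xi'$ and $\eta=\alpha_1\beta_1\eta'$. Its component in the summand $ij$ is $(\lambda^i\mu^j\xi,\lambda^{-i}\mu^{-j}\eta)$. So its chessboard part is the \emph{elementary matrix}
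\begin{equation}\label{elem}
A_{ij}=s^it^j\,\xi\xi^\dagger,\qquad B_{ij}=s^{-i}t^{-j}\,\eta\eta^\dagger,\qquad C_{ij}=z^iw^j\,\xi\eta^\dagger,
\end{equation}
with $s=|\lambda|^2$, $t=|\mu|^2$, $z=\lambda/\bar\lambda$ and $w=\mu/\bar\mu$. All $s,t>0$ and all $z,w$ on the unit circle $\T$ occur. Positive matrices with $C=0$ are separable. Therefore \emph{a chessboard matrix is separable if and only if it is a finite sum of elementary matrices and a positive matrix with $C=0$.}

\subsection{The feasible region of the coherences}

For $A,B\succeq0$, let $\F(A,B)$ be the set of all $C$ that can be written as finite sums
\begin{equation}\label{FR}
C_{ij}=\sum_k z_k^iw_k^j\,\xi_k\eta_k^\dagger,\qquad \sum_k\xi_k\xi_k^\dagger\preceq A,\qquad\sum_k\eta_k\eta_k^\dagger\preceq B,
\end{equation}
with $z_k,w_k\in\T$. For numbers $a,b\ge0$ we have $\F(aA,bB)=\sqrt{ab}\,\F(A,B)$.

Recall that the geometric mean $X\#Y$ of positive matrices is the largest Hermitian $M$ with $\left(\begin{smallmatrix}X&M\\M&Y\end{smallmatrix}\right)\succeq0$ \cite{ando}. To a state we attach the six pairs
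\begin{equation}\label{pairs}
(A_{ij},B_{ij}),\qquad (A_{00}\#A_{11},\,B_{01}\#B_{10}),\qquad (A_{01}\#A_{10},\,B_{00}\#B_{11}).
\end{equation}
For proportional diagonal blocks we use the quantity of \cite{guhne,chk},
\begin{equation}
\Delta=\min\Big\{\min_{i,j}\sqrt{a_{ij}b_{ij}},\ \sqrt[4]{a_{00}a_{11}b_{01}b_{10}},\ \sqrt[4]{a_{01}a_{10}b_{00}b_{11}}\Big\}.
\end{equation}

\begin{proposition}\label{red}
(a) If $\rho$ is separable, then $C\in\F(A',B')$ for each pair $(A',B')$ in (\ref{pairs}).

(b) A chessboard matrix with proportional diagonal blocks is separable if and only if $C\in\Delta\,\F(A,B)=\F(\Delta^2A,B)$.

(c) A chessboard matrix with $A_{ij}\succeq A_{00}\succeq0$ and $B_{ij}\succeq B_{00}\succeq0$ for all $i,j$ is separable if and only if $C\in\F(A_{00},B_{00})$.
\end{proposition}

For the proof, see Appendix A. The remaining task is to describe $\F(A,B)$.

\section{A class of non-linear EWs}

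\subsection{EWs for an arbitrary type}

Let $C$ be as in (\ref{FR}), and put $S=\sum_k\bar z_k\xi_k\xi_k^\dagger$. Summing the outer products of the vectors $(\xi_k,z_k\xi_k,\bar w_k^j\eta_k)$ gives
\begin{equation}\label{lmi}
\begin{pmatrix}A&S&C_{0j}\\ S^\dagger&A&C_{1j}\\ C_{0j}^\dagger&C_{1j}^\dagger&B\end{pmatrix}\succeq0,\qquad j=0,1.
\end{equation}
We say that $C$ passes the \emph{first test} for $(A,B)$ if some $p\times p$ matrix $S$ satisfies both inequalities. The \emph{second test} is the same with $C_{01}$ and $C_{10}$ exchanged. Every element of $\F(A,B)$ passes both. So a state that fails a test for one of the pairs (\ref{pairs}) is entangled. Block matrices of this kind are familiar from the theory of Schur multipliers and the Haagerup norm \cite{paulsen}.

\subsection{EWs in closed form for type $(1,d-1)$}

Let $p=1$, so that $A=a$ is a number and the $C_{ij}$ are row vectors. Let $B\succ0$, and define
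\begin{equation}\label{gram}
G_{ij,kl}=C_{ij}B^{-1}C_{kl}^\dagger,\qquad m_{ij}=a-G_{ij,ij}.
\end{equation}
By taking the Schur complement of $B$, (\ref{lmi}) says that all $m_{ij}\ge0$ and
$$|S-G_{0j,1j}|\le\sqrt{m_{0j}m_{1j}},\qquad j=0,1.$$
Such an $S$ exists exactly when these two discs meet. Thus the two tests are equivalent to $m_{ij}\ge0$ together with the non-negativity of
\begin{equation}\label{F}
\begin{aligned}
F_1&=\sqrt{m_{00}m_{10}}+\sqrt{m_{01}m_{11}}-|G_{00,10}-G_{01,11}|,\\
F_2&=\sqrt{m_{00}m_{01}}+\sqrt{m_{10}m_{11}}-|G_{00,01}-G_{10,11}|.
\end{aligned}
\end{equation}
These are our non-linear EWs.

\section{Optimality of the EWs}

\subsection{Type $(1,d-1)$}

The EWs (\ref{F}) are optimal in the strongest sense: they miss no entangled state with proportional diagonal blocks.

\begin{theorem}\label{main}
Let $d\ge2$. Let $\rho$ be a chessboard matrix of type $(1,d-1)$ with $A_{ij}=a_{ij}\ge0$ and $B_{ij}=b_{ij}B$, where $b_{ij}\ge0$ and $B\succ0$. Form (\ref{gram}) with $a=\Delta^2$. Then $\rho$ is separable if and only if
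\begin{equation}\label{crit}
m_{ij}\ge0\ \text{ for all }i,j,\qquad F_1\ge0,\qquad F_2\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{red}(b) and Section 3, it suffices to show that (\ref{crit}) implies $C\in\F(a,B)$.

\emph{Step 1: a Toeplitz matrix above $G$.} For $\zeta,\omega\in\T$ let
$$(h_{00},h_{10},h_{01},h_{11})=\big(\sqrt{m_{00}},\ \bar\zeta\sqrt{m_{10}},\ \bar\omega\sqrt{m_{01}},\ -\bar\zeta\bar\omega\sqrt{m_{11}}\big).$$
Then
\begin{align*}
h_{00}\bar h_{10}-h_{01}\bar h_{11}&=\zeta\,(\sqrt{m_{00}m_{10}}+\sqrt{m_{01}m_{11}}),\\
h_{00}\bar h_{01}-h_{10}\bar h_{11}&=\omega\,(\sqrt{m_{00}m_{01}}+\sqrt{m_{10}m_{11}}).
\end{align*}
Take $\zeta$ and $\omega$ random, and let $H\succeq0$ be the mean of $hh^\dagger$. The means of $\zeta$ and $\omega$ can be any two points of the closed unit disc. Since $F_1,F_2\ge0$, we can choose them so that $T=G+H$ satisfies
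$$T_{00,10}=T_{01,11},\qquad T_{00,01}=T_{10,11}.$$
All diagonal entries of $T$ equal $a$. Hence $T\succeq G$, and $T_{ij,kl}$ depends only on $(i-k,j-l)$.

\emph{Step 2: decomposition of $T$.} This step is a known case of the trigonometric moment problem \cite{bn,far}, and we include a short proof. The vectors with $v_{\bar i\bar j}=\overline{v_{ij}}$ form a real form of $\C^4$, on which the inner product is real. The Toeplitz property shows that $T$ preserves this real form. So $T=\sum_{k=1}^4v^k(v^k)^\dagger$ with all $v^k$ in it.

The real symmetric matrix with entries $\re(v^k_{00}\overline{v^l_{00}}-v^k_{10}\overline{v^l_{10}})$ has trace $T_{00,00}-T_{10,10}=0$. It is therefore orthogonally similar to a matrix with zero diagonal. After the corresponding real rotation of the $v^k$, each has four entries of equal modulus and satisfies $v^k_{00}v^k_{11}=v^k_{10}v^k_{01}$. Thus $v^k_{ij}=\xi_kz_k^iw_k^j$ with $z_k,w_k\in\T$, and $\sum_k|\xi_k|^2=a$.

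\emph{Step 3: the product states.} Let $V$ be the matrix with columns $v^k$, and view $C$ as the $4\times(d-1)$ matrix with rows $C_{ij}$. Since $CB^{-1}C^\dagger=G\preceq VV^\dagger$, there is a contraction $K$ with $C=VKB^{1/2}$. Let $\eta_k^\dagger$ be the rows of $KB^{1/2}$. Then $\sum_k\eta_k\eta_k^\dagger\preceq B$, and (\ref{FR}) holds.
\end{proof}

The proof also constructs a separable decomposition. By Proposition \ref{red}(c), the same inequalities with $(a,B)=(A_{00},B_{00})$ decide separability whenever $A_{ij}\ge A_{00}\ge0$ and $B_{ij}\succeq B_{00}\succ0$. This region has non-empty interior among all chessboard matrices of type $(1,d-1)$.

\subsection{Other types}

\begin{theorem}\label{approx}
For any $p,q$, if $C$ passes the first test for $(A,B)$, then $C\in\sqrt2\,\F(A,B)$. Consequently, let $\rho$ have proportional diagonal blocks and apply the test for $(\Delta^2A,B)$. If it fails, $\rho$ is entangled. If it passes, dividing the coherences of $\rho$ by $\sqrt2$ gives a separable matrix.
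\end{theorem}

\begin{proof}
By (\ref{lmi}), $S=A^{1/2}KA^{1/2}$ for a contraction $K$. Diagonalizing a finite unitary dilation of $K$ gives $S=\sum_k\bar z_k\xi_k\xi_k^\dagger$ with $z_k\in\T$ and $\sum_k\xi_k\xi_k^\dagger=A$. The upper left $2p\times2p$ block of (\ref{lmi}) is then $VV^\dagger$, where $V$ has columns $(\xi_k,z_k\xi_k)$.

For each $j$, positivity of (\ref{lmi}) gives a contraction $K_j$ with $\binom{C_{0j}}{C_{1j}}=VK_jB^{1/2}$. In other words,
$$C_{ij}=\sum_kz_k^i\,\xi_k\eta_{kj}^\dagger,\qquad\sum_k\eta_{kj}\eta_{kj}^\dagger\preceq B.$$
Put $\eta_k^\pm=(\eta_{k0}\pm\eta_{k1})/2$. Then $C_{ij}=\sum_{k,\pm}z_k^i(\pm1)^j\xi_k(\eta_k^\pm)^\dagger$ and $\sum_{k,\pm}\eta_k^\pm(\eta_k^\pm)^\dagger\preceq B$. Each $\xi_k$ is used twice, so $C\in\F(2A,B)$. The consequences follow from Proposition \ref{red}(b).
\end{proof}

\section{Detection of $\rho$ by the EWs}

\subsection{A $2\otimes2\otimes3$ example}

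Let $\rho_\lambda$ have type $(1,2)$, identity diagonal blocks, and coherences
$$C_{00}=C_{10}=(\lambda,0),\qquad C_{01}=-C_{11}=(0,\lambda),\qquad 0\le\lambda\le1.$$
It is PPT. We find $F_1=2-4\lambda^2$ and $F_2=2-2\lambda^2$, so it is entangled exactly when $\lambda^2>1/2$.

\begin{proposition}\label{example}
For $1/2<\lambda^2\le2/3$ the PPT matrix $\rho_\lambda$ is entangled, but $(I\otimes I\otimes L)\rho_\lambda(I\otimes I\otimes L)^\dagger$ is separable for every linear map $L:\C^3\to\C^2$.
\end{proposition}

For the proof, see Appendix B. Even a complete solution of the three-qubit separability problem would not detect these states through local compression.

\subsection{The detection ratio}

Fix identity diagonal blocks and type $(1,d-1)$ with $d\ge3$. The uniform distribution on the PPT matrices is the one in which the four rows $C_{ij}$ are independent and uniform in the unit ball of $\C^{d-1}$.

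\begin{proposition}\label{ratio}
Under this distribution, $F_1<0$ with probability at least $1-4/(d-2)$. With probability at least $1-6(15/16)^{d-2}$, the compression of the qudit to every $\Gamma$-invariant plane is separable.
\end{proposition}

The proof is in Appendix B. The $\Gamma$-invariant planes include all coordinate planes, on which the EWs of \cite{jaf} are built. So on this family the detection ratio of all three-qubit tests on such planes tends to $0$, while that of $F_1$ tends to $1$.

\section{Comparison with other works}

For $d=2$, expanding the squares shows that $F_1\ge0$ and $F_2\ge0$ are equivalent. Take the three-qubit family of \cite[Eq.~(2.1)]{jaf}, in whose notation $a,b,c,d$ are diagonal entries and $r_ke^{i\varphi_k}$ are anti-diagonal entries. Put $\kappa=(ad/bc)^{1/4}$ and $\Phi=\varphi_1+\varphi_4-\varphi_2-\varphi_3$. Then $\Delta=\min(\kappa,1/\kappa)$, and the state is separable if and only if all $r_k\le\Delta$ and
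$$|r_1r_4e^{i\Phi}-r_2r_3|\le\sqrt{(\Delta^2-r_1^2)(\Delta^2-r_4^2)}+\sqrt{(\Delta^2-r_2^2)(\Delta^2-r_3^2)}.$$
This is an explicit form of the criterion of \cite{chk}. It has the shape of Landau's inequality for quantum correlations \cite{landau}. For equal $r_k=r$ it becomes $\Delta\ge r\sqrt{1+|\sin(\Phi/2)|}$, the case settled in \cite{hk}. The contribution of Theorem \ref{main} is the case $d\ge3$.

The $2\otimes2\otimes d$ matrices of \cite{jaf} involve three levels $\alpha,\beta,\gamma$ of the qudit. When these are distinct, as in the example treated there, the matrix is a direct sum over subspaces of the qudit. The summands are a three-qubit X-state, a two-qubit state and diagonal terms. Theorem \ref{main} decides the first and the PPT test decides the second \cite{horo}, so no such matrix is left undecided. The matrices of Section 5 are not direct sums of this kind.

Fawzi \cite{fawzi} proved that the set of all separable states on $\C^n\otimes\C^m$, $n,m\ge2$, has no semidefinite description when $n+m>5$. Qian and Zhang \cite{qz} obtained such a result for their Toeplitz states. A set without a semidefinite description can have sections that do have one, so the chessboard sections need their own analysis.

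\section{Chessboard matrices without an exact semidefinite description}

A \emph{spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality. These are the sets that a semidefinite program of finite size describes exactly. Let $\mathcal S_{p,q}$ be the cone of separable chessboard matrices of type $(p,q)$, and let $\mathcal S^\flat_{p,q}$ be the subcone of flat ones. Fixing the trace does not affect the following statement.

\begin{theorem}\label{class}
(a) $\mathcal S_{p,q}$ is a spectrahedral shadow if and only if $p=q=1$.

(b) $\mathcal S^\flat_{p,q}$ is a spectrahedral shadow if and only if $\min(p,q)=1$.
\end{theorem}

\begin{proof}
The two tests are linear matrix inequalities in $A,B,C,S$. By Theorem \ref{main} they describe $\mathcal S^\flat_{1,q}$. (If $B$ is singular, the tests force the $C_{ij}^\dagger$ into its range, and we restrict to that range.)

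A matrix of type $(1,1)$ is separable if and only if its diagonal is non-negative and $C\in\F(\delta,\delta)$ for some $0\le\delta\le\Delta$. The constraint $\delta\le\Delta$ bounds $\delta$ by geometric means, so it is semidefinite representable. Hence $\mathcal S_{1,1}$ is a spectrahedral shadow.

Appendix D shows that $\mathcal S_{1,2}$ and $\mathcal S^\flat_{2,2}$ are not spectrahedral shadows. Up to exchanging $p$ and $q$, the first is a linear section of every $\mathcal S_{p,q}$ with $p+q\ge3$. The second is a linear section of every $\mathcal S^\flat_{p,q}$ with $p,q\ge2$. Linear sections of spectrahedral shadows are spectrahedral shadows, which completes the proof.
\end{proof}

\section{Conclusion}

Two non-linear EWs decide the separability of chessboard matrices of type $(1,d-1)$ with proportional diagonal blocks, for all $d$. They detect bound entanglement that no compression to three qubits retains. For the other types, with proportional diagonal blocks, the first test is exact within a factor $\sqrt2$. An exact semidefinite description is impossible with arbitrary diagonal blocks already for $2\otimes2\otimes3$, and for type $(2,2)$ even with equal diagonal blocks. We have not determined the best approximation factor for the two tests used together.

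\appendix
\section{Proof of Proposition \ref{red}}

(a) Write the chessboard part of $\rho$ as a sum of elementary matrices, indexed by $k$, and a positive matrix with $C=0$. Replacing $(\xi_k,\eta_k)$ by $(r_k\xi_k,\eta_k/r_k)$ with $r_k>0$ does not change $C$. The choice $r_k^2=s_k^it_k^j$ gives $C\in\F(A_{ij},B_{ij})$.

Now choose $r_k^2=\sqrt{s_kt_k}$, and put $M=\sum_kr_k^2\xi_k\xi_k^\dagger$. The outer products of the vectors $(\xi_k,\sqrt{s_kt_k}\,\xi_k)$ show that $\left(\begin{smallmatrix}A_{00}&M\\M&A_{11}\end{smallmatrix}\right)\succeq0$, so $M\preceq A_{00}\#A_{11}$. The vectors $(\sqrt{t_k}\,\xi_k,\sqrt{s_k}\,\xi_k)$ give $M\preceq A_{01}\#A_{10}$. In the same way $\sum_kr_k^{-2}\eta_k\eta_k^\dagger$ is bounded by $B_{00}\#B_{11}$ and by $B_{01}\#B_{10}$.

(b) Necessity follows from (a), since $(aA)\#(a'A)=\sqrt{aa'}A$. Conversely, let $C\in\Delta\F(A,B)$. If $\Delta=0$, then $C=0$ and we are done.

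Otherwise the intervals $J_{ij}=[\log(\Delta^2/b_{ij}),\log a_{ij}]$ are non-empty. The two fourth roots in the definition of $\Delta$ ensure that $J_{00}+J_{11}$ meets $J_{01}+J_{10}$. So there are $x_{ij}\in J_{ij}$ with $x_{00}+x_{11}=x_{01}+x_{10}$. We can write $e^{x_{ij}}=\lambda s^it^j$, and then
$$a_{ij}\ge\lambda s^it^j,\qquad b_{ij}\ge\Delta^2\lambda^{-1}s^{-i}t^{-j}.$$
Decompose $C$ as an element of $\F(\lambda A,\Delta^2\lambda^{-1}B)$, and form the elementary matrices with these $s$ and $t$. Their sum has coherences $C$, and its diagonal blocks are bounded by those of $\rho$. Hence $\rho$ is separable.

(c) Necessity is (a). Sufficiency follows as in (b), with $s=t=1$. \qed

\section{Proofs of the detection results}

\noindent{\bf Proof of Proposition \ref{example}.} Every $L$ factors through the compression to a plane in $\C\oplus\C^2$. Such a plane has an orthonormal basis $f_1=(0,e)$, $f_2=(\cos\theta,e'\sin\theta)$, where $e,e'$ are orthonormal in $\C^2$ and $0\le\theta\le\pi/2$. Put $\mu=\lambda^2\cos^2\theta$. The compression of $\rho_\lambda$ equals $\rho'+\rho''\otimes|f_2\rangle\langle f_2|$, with the following two terms.

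The matrix $\rho'$ is flat of type $(1,1)$, with $A=\mu$ on $f_2$, $B=1$ on $f_1$, and coherences $\cos\theta\,C_{ij}e$. Here $m_{00}=m_{10}=\mu|e_2|^2$ and $m_{01}=m_{11}=\mu|e_1|^2$. This gives $F_1=F_2=0$, so $\rho'$ is separable.

The matrix $\rho''$ is a two-qubit X-matrix with constant diagonal $1-\mu$. Its anti-diagonal entries are $\sin\theta\cos\theta\,(C_{ij}e'+\overline{C_{\bar i\bar j}e'})$, of modulus at most $\sqrt2\lambda\sin\theta\cos\theta$. It is therefore positive and PPT, hence separable \cite{horo}, if
$$\lambda^2\cos^2\theta+\sqrt2\lambda\sin\theta\cos\theta\le1.$$
This holds for all $\theta$ when $\left(\begin{smallmatrix}1-\lambda^2&-\lambda/\sqrt2\\-\lambda/\sqrt2&1\end{smallmatrix}\right)\succeq0$, that is, when $\lambda^2\le2/3$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{ratio}.} Let $q=d-1$ and $g_{ij}=G_{ij,ij}=1-m_{ij}$. The $g_{ij}$ are independent with density $qg^{q-1}$ on $[0,1]$. Thus the means of $1/g$, $m/g$ and $m$ are $q/(q-1)$, $1/(q-1)$ and $1/(q+1)$.

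Condition on everything except the direction of $C_{00}$. Then $G_{00,10}=\sqrt{g_{00}g_{10}}\,u$, where $u$ is a coordinate of a uniform unit vector in $\C^q$. Its density on the unit disc is $\frac{q-1}{\pi}(1-|u|^2)^{q-2}\le\frac{q-1}{\pi}$. The condition $F_1\ge0$ confines $G_{00,10}$ to a disc of squared radius at most $2(m_{00}m_{10}+m_{01}m_{11})$. Hence
$$\Pr(F_1\ge0)\le2(q-1)\left[\frac1{(q-1)^2}+\frac{q^2}{(q-1)^2(q+1)^2}\right]\le\frac4{q-1}.$$

Next, $\Pr(|u|>1/4)=(15/16)^{q-1}$. So with probability at least $1-6(15/16)^{q-1}$, all off-diagonal entries of $G$ have modulus at most $1/4$, and then $\|G\|\le7/4$.

A $\Gamma$-invariant plane inside $\C^q$ gives the identity matrix. Any other is spanned by $\C^p$ and a unit vector $e\in\C^q$. It gives a matrix of type $(1,1)$ with unit diagonal and coherences $c_{ij}=C_{ij}e$, where $|c_{ij}|\le1$ and $\sum|c_{ij}|^2\le7/4$.

For $x,y\in[0,1]$ let $P=\sqrt{(1-x)(1-y)}$, $Q=\sqrt{xy}$ and $\psi(x,y)=P-Q$. We have $P^2-Q^2=1-x-y$ and $P+Q\le1$. Hence $\psi\ge1-x-y$ if $x+y\le1$, and $\psi\ge-\sqrt{x+y-1}$ otherwise. For the compressed matrix, each of $F_1,F_2$ is at least the sum of $\psi$ over a division of the four numbers $|c_{ij}|^2$ into two pairs. If both pairs have sum at most $1$, this is non-negative. If one has sum $1+\delta$, the other has sum at most $3/4-\delta$, and the total is at least $1/4+\delta-\sqrt\delta\ge0$. Theorem \ref{main} now gives separability. \qed

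\section{An obstruction to semidefinite descriptions}

The following lemma adapts the argument of \cite{sch,fawzi}. Let $M$ be a semialgebraic analytic manifold and $E$ a semialgebraic map from $M$ to a real vector space. Let $\mathcal S$ be a convex cone that contains $E(M)$ and lies in the closed convex cone generated by $E(M)$. Let $\mathcal W$ be the set of non-negative functions on $M$ of the form $W\circ E$ with $W$ linear. Assume that a group of analytic diffeomorphisms acts transitively on $M$ and preserves $\mathcal W$.

\begin{lemma}\label{obs}
Let $\phi(\eps,x)\in M$ be analytic near $\{0\}\times\R^n$, with $\phi(0,x)=m_0$ constant. Suppose that in a chart at $m_0$ its Taylor coefficients in $\eps$ are polynomials in $x$. Suppose that $W_\eps\in\mathcal W$ for small $\eps>0$, and that $W_\eps(\phi(\eps,x))\to g(x)$ as $\eps\to0$ for all $x$ in a non-empty open set, where $g$ is a polynomial. If $\mathcal S$ is a spectrahedral shadow, then $g$ is a sum of squares of polynomials.
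\end{lemma}

\begin{proof}
Write $\mathcal S=\pi\{y:L(y)\succeq0\}$ with $L$ affine and real symmetric. We may assume $L(y)\succ0$ for some $y$. Choose a semialgebraic map $y(m)$ with $\pi y(m)=E(m)$ and $L(y(m))\succeq0$.

By semidefinite duality, every $W$ that is non-negative on $\mathcal S$ satisfies $W(\pi y)=\Tr(\Lambda L(y))+c$ for some $\Lambda\succeq0$ and $c\ge0$. So every element of $\mathcal W$ is a sum of squares of elements of one finite-dimensional space $U$, spanned by $1$ and the entries of $L(y(m))^{1/2}$. Semialgebraic functions are analytic on a dense open set \cite{bcr}. After translating $U$ by the group, we may assume that its elements are analytic near $m_0$.

Fix a closed ball $D$ in the set of convergence. For $u\in U$, the function $u(\phi(\eps,x))$ is analytic near $\{0\}\times D$, and its Taylor coefficients in $\eps$ are polynomials in $x$. Among these functions choose a basis $b_1,\dots,b_r$ of their span over the field of convergent Laurent series in $\eps$. By independence, there are $x^1,\dots,x^r\in D$ such that $\det(b_i(\eps,x^j))$ is not identically zero.

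If a non-trivial real combination $\sum c_ib_i(0,x)$ vanishes identically, replace one $b_i$ with $c_i\ne0$ by $\eps^{-1}\sum c_ib_i$. The new basis is again analytic with polynomial Taylor coefficients, and the order of vanishing of the determinant at $\eps=0$ drops by one. So after finitely many steps the polynomials $b_i(0,x)$ are linearly independent.

For small $\eps>0$ we now have $W_\eps(\phi(\eps,x))=b(\eps,x)^T\Theta_\eps\, b(\eps,x)$ on $D$, with $\Theta_\eps\succeq0$. Evaluating at $r$ points where the vectors $b(0,x)$ form a basis of $\R^r$ shows that $\Theta_\eps$ stays bounded. A limit point $\Theta\succeq0$ gives $g=b(0,x)^T\Theta\, b(0,x)$.
\end{proof}

We also use a standard consequence of compactness:
\begin{quote}
$(*)$ If $W_0\ge0$ and $V$ are continuous on a compact set, and $V>0$ on the zeros of $W_0$, then $V+NW_0>0$ for all large $N$.
\end{quote}

\section{The two critical types}

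\subsection{The cone $\mathcal S_{1,2}$}

Let $M$ be the set of parameters $(s,t,z,w,\xi,\eta)$ in (\ref{elem}) with $\xi\ne0$ and $\eta\ne0$. On elementary matrices, the linear functionals are exactly the functions
\begin{equation}\label{func}
X(s,t)|\xi|^2+\eta^\dagger Y(1/s,1/t)\eta+\re\,\eta^\dagger P(z,w)\xi.
\end{equation}
Here $X$ is real, $Y$ is a Hermitian matrix, $P$ is a column vector, and all three are affine in each argument (bi-affine). Scalings of $s,t$, rotations of $z,w$ and invertible linear maps of $\xi,\eta$ act transitively and preserve this form. So Lemma \ref{obs} applies.

\medskip\noindent\emph{A witness with many zeros.} Put $z=\frac{1+ix}{1-ix}$ and $w=\frac{1+iy}{1-iy}$ with $x,y$ real. The bi-affine functions of $(z,w)$ are the bi-affine functions of $(x,y)$ divided by $(1-ix)(1-iy)$. The column
$$P_0=\frac{(1-ixy,\ x+iy)^T}{(1-ix)(1-iy)}$$
has norm one. Therefore
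\begin{align*}
W_0&=(1+st)|\xi|^2+\Big(1+\frac1{st}\Big)|\eta|^2-4\,\re\,\eta^\dagger P_0\xi\\
&=|\xi P_0-\eta|^2+\Big|\sqrt{st}\,\xi P_0-\frac{\eta}{\sqrt{st}}\Big|^2
\end{align*}
is non-negative. It vanishes on $M$ exactly when $st=1$ and $\eta=\xi P_0$. Up to a common scalar factor of $(\xi,\eta)$, a dense set of these zeros is
\begin{equation}\label{zeros}
s=1/t=e^{2\sigma},\qquad \xi=(1-ix)(1-iy),\qquad\eta=(1-ixy,\ x+iy)^T.
\end{equation}

\medskip\noindent\emph{A perturbation.} On (\ref{zeros}), the last term of (\ref{func}) is $\re[(1+ixy)k_1+(x-iy)k_2]$ with arbitrary bi-affine $k_1(x,y)$, $k_2(x,y)$. It can be any real combination of $1,xy,x^2,y^2,x^2y^2$. Let $Y_{ij}$ be the coefficient of $s^{-i}t^{-j}$ in $Y$. Take $X=0$ and $Y_{11}=0$, and let $Y_{01},Y_{10},Y_{00}$ be the Hermitian forms
$$\tfrac14|\eta_2+\eps^2\eta_1|^2,\qquad\tfrac14|\eta_2-\eps^2\eta_1|^2,\qquad-\tfrac12(|\eta_2|^2-\eps^4|\eta_1|^2).$$
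With a suitable $P$ we obtain a functional $V_\eps$ whose value on (\ref{zeros}) is
$$|\eta_2\sinh\sigma+\eps^2\eta_1\cosh\sigma|^2+\eps^2(x-y)^2+(xy-\eps^2)^2-c\,\eps^4(1+x^2)(1+y^2).$$

We claim that for a small constant $c>0$ this is non-negative for all $0<\eps\le1$. Since $\im(\bar\eta_2\eta_1)=-y(1+x^2)$, the first term is at least $\eps^4y^2/(x^2+y^2)$. Put $x=\eps u$ and $y=\eps v$. It is enough to have, for $(u,v)\ne0$,
$$\frac{v^2}{u^2+v^2}+(u-v)^2+(uv-1)^2\ge c\,(1+u^2)(1+v^2).$$
The quotient of $(u-v)^2+(uv-1)^2$ by $(1+u^2)(1+v^2)$ equals $1-\frac{4uv}{(1+u^2)(1+v^2)}$. It extends continuously to $(\R\cup\{\infty\})^2$ and vanishes only at $\pm(1,1)$, where $v^2/(u^2+v^2)=1/2$. Compactness gives the constant $c$.

Now consider the compact set of chessboard parts of normalized pure product states. A zero of $W_0$ in this set is either elementary with $C\neq0$, and then $V_\eps\ge0$ by the claim, or has $C=0$. In the second case $A_{00},A_{11},B_{00},B_{11}$ vanish, and $V_\eps=\Tr(Y_{01}B_{01}+Y_{10}B_{10})\ge0$. By $(*)$, for large $N_\eps$ the functional
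$$W_\eps=\eps^{-4}(V_\eps+\eps^5\,\Tr+N_\eps W_0)$$
is non-negative on $\mathcal S_{1,2}$.

\medskip\noindent\emph{The limit.} Let $\phi(\eps,x,y,\sigma)$ be the point (\ref{zeros}) with parameters $(\eps x,\eps y,\eps\sigma)$. Then $W_\eps\circ\phi$ converges to
$$g=(\sigma x+1)^2+\sigma^2y^2+(x-y)^2+(xy-1)^2-c.$$
Suppose $g=|h|^2$ for a real polynomial vector $h$. Since $g$ has degree two in each variable, $h=\sigma h'+k$ with $h',k$ bi-affine in $(x,y)$.

The coefficient of $\sigma^2$ gives $|h'|^2=x^2+y^2$, so $h'=xe_1+ye_2$ with $e_1,e_2$ orthonormal. Put $k_j=e_j\cdot k$. The coefficient of $\sigma$ gives $xk_1+yk_2=x$. As $k_1,k_2$ are bi-affine, this forces $k_1=1+ry$ and $k_2=-rx$ for a constant $r$.

At $(x,y)=\pm(1,1)$ we have $|k|^2=1-c$. Hence $(1\pm r)^2+r^2\le1-c$ for both signs. Adding the two inequalities gives $2+4r^2\le2-2c$, which is impossible. By Lemma \ref{obs}, $\mathcal S_{1,2}$ is not a spectrahedral shadow.

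\subsection{The cone $\mathcal S^\flat_{2,2}$}

By Proposition \ref{red}(b), this cone is generated by the elementary matrices with $s=t=1$. On such a matrix $\Tr(A+B-C_{00}-C_{00}^\dagger)=|\xi-\eta|^2$. So the linear section $A=B=C_{00}$ is generated by those with $\xi=\eta$. It suffices to show that this section is not a spectrahedral shadow.

Put $v=\bar w$ and $\mathcal L=\mathrm{span}_\C\{1,z,v\}$. On the generators of the section, the linear functionals are the functions $\eta^\dagger Q(z,v)\eta$. Here $Q$ is any Hermitian-valued $2\times2$ matrix whose entries are sums of products of an element of $\mathcal L$ and the conjugate of another. Lemma \ref{obs} applies with $M=\T^2\times(\C^2\setminus\{0\})$ and the group $\T^2\times GL_2(\C)$.

\medskip\noindent\emph{A polynomial that is not a sum of squares.} We follow Hilbert's construction \cite{rez}. Let
$$g_1=(x-1)(y-1)(y-x),\quad g_2=x^2-xy+y^2-x-y,\quad R=7-6(x-y)^2,$$
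and for a constant $N>0$ let
$$f=N(g_1^2+g_2^2)+(x^2+y^2)R.$$
The common zeros of $g_1$ and $g_2$ are
$$(0,0),\ (1,0),\ (0,1),\ (2,1),\ (1,2),\ (2,2).$$
At these points $R$ takes the values $7,1,1,1,1,7$, and $f$ takes the values $0,1,1,5,5,56$.

Suppose $f=\sum h_k^2$. The leading form of $f$ is $N(xy(y-x))^2$. So each $h_k$ is a multiple of $g_1$ plus a polynomial of degree at most two. Every such polynomial satisfies
$$h(0,0)+h(2,1)+h(1,2)=h(1,0)+h(0,1)+h(2,2).$$
Since $h_k(0,0)=0$, the Cauchy--Schwarz inequality gives $56\le4(1+1+5+5)=48$. Thus $f$ is not a sum of squares.

The polynomial $g(x,\tau)=f(x,x\tau)/x^2$ is not a sum of squares either. Otherwise $f(x,x\tau)$ would be one. In each monomial of $f(x,x\tau)$ the exponent of $\tau$ is at most that of $x$. Leading terms cannot cancel in a sum of squares, so the same holds for the polynomials being squared. They are then polynomials in $x$ and $y=x\tau$, a contradiction.

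\medskip\noindent\emph{Witnesses converging to $g$.} Write $z=e^{i\eps x}$ and $v=e^{i\eps y}$, and put
$$\ell=(\ell_1,\ell_2)^T=\frac1{i\eps}(z-1,\ v-1)^T.$$
Define the real functions
\begin{align*}
g_1^\eps&=\tfrac2\eps\,\im(\bar\ell_1\ell_2)+|\ell_1|^2-|\ell_2|^2+\re(\ell_2-\ell_1),\\
g_2^\eps&=|\ell_1|^2-\re(\bar\ell_1\ell_2)+|\ell_2|^2-\re(\ell_1+\ell_2),\\
R^\eps&=7-6|\ell_1-\ell_2|^2.
\end{align*}
Since $\ell_1=x+i\eps x^2/2+O(\eps^2)$, and likewise for $\ell_2$, they converge locally uniformly in $(x,y)$ to $g_1,g_2,R$.

We have $\ell_1,\ell_2\in\mathcal L$, $\re\ell_1=\bar\ell_1(1+z)/2$ and $\re\ell_2=\bar\ell_2(1+v)/2$. Hence $g_j^\eps=\ell^\dagger k_j$ for columns $k_j$ with entries in $\mathcal L$. The matrix
$$Q_\eps=N(k_1k_1^\dagger+k_2k_2^\dagger)+R^\eps I$$
therefore defines a linear functional, and
$$f_\eps:=\ell^\dagger Q_\eps\ell=N\big((g_1^\eps)^2+(g_2^\eps)^2\big)+|\ell|^2R^\eps\longrightarrow f.$$

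We claim that for some $N$ and all small $\eps$, $f_\eps>0$ wherever $\ell\ne0$. If not, there are sequences $N\to\infty$, $\eps\to0$ and points with $|\eps x|,|\eps y|\le\pi$ and $\ell\ne0$ at which $f_\eps\le0$. At these points $R^\eps\le0$ and
$$N\big((g_1^\eps)^2+(g_2^\eps)^2\big)\le12|\ell|^4.$$
Because $g_2^\eps\ge|\ell|^2/2-\sqrt2|\ell|$, the vectors $\ell$ are bounded. Because $|\ell_1|\ge2|x|/\pi$ and $|\ell_2|\ge2|y|/\pi$, the points $(x,y)$ are bounded too. A limit point satisfies $g_1=g_2=0$ and $R\le0$. This contradicts the values of $R$ listed above, and proves the claim. Fix such an $N$.

The functional $W_0=|\ell_2\eta_1-\ell_1\eta_2|^2$ is non-negative. At a zero of $W_0$ with $|\eta|=1$, either $\ell\ne0$ and $\eta$ is parallel to $\ell$, or $\ell=0$ and $Q_\eps\succeq7I$. In both cases $\eta^\dagger Q_\eps\eta>0$. By $(*)$, the function $V_\eps=\eta^\dagger Q_\eps\eta+N_\eps W_0$ lies in $\mathcal W$ for large $N_\eps$. So does
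$$W_\eps(z,v,\eta_1,\eta_2)=V_\eps(z,v,\eta_1,\eta_2/\eps).$$

Finally set $y=x\tau$ and $\phi(\eps,x,\tau)=(z,v,1,\eps\ell_2/\ell_1)$. We have $\ell_2/\ell_1=\tau\,\chi(\eps x\tau)/\chi(\eps x)$, where $\chi(u)=(e^{iu}-1)/(iu)$ is analytic and $\chi(0)=1$. Thus $\phi$ satisfies the hypotheses of Lemma \ref{obs}. For $x\ne0$,
$$W_\eps\circ\phi=f_\eps/|\ell_1|^2\longrightarrow g(x,\tau).$$
Since $g$ is not a sum of squares, $\mathcal S^\flat_{2,2}$ is not a spectrahedral shadow. \qed

\end{document}
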